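\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\baselineskip 15pt

\title{A short proof of an explicit sum-product estimate in $\mathbb{F}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof that every non-empty set $A$ of
residues modulo a prime $p$ satisfies
$$
|A+A|\,|AA|\ge \tfrac15\min\{|A|^{5/2},\,p|A|\}.
$$
This inequality, known up to the constant, contains Garaev's explicit
sum-product estimate for all sizes of $A$. The proof solves one linear
system and then twice counts the roots of a polynomial in one
variable. It needs no incidence theorem and no sumset inequality.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime and $A$ is a non-empty subset of the field
$\mathbb{F}_p$. Its sum set and product set are
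$$
A+A=\{a+b:\ a,b\in A\},\qquad AA=\{ab:\ a,b\in A\}.
$$
By the work of Bourgain, Katz and Tao~\cite{BKT} and of Bourgain,
Glibichuk and Konyagin~\cite{BGK}, one of these sets has size
$\gg|A|^{1+\varepsilon(\delta)}$, with $\varepsilon(\delta)>0$,
whenever $|A|<p^{1-\delta}$. Garaev~\cite{Gar} made this explicit for
every size of $A$. His proof and its refinements, such
as~\cite{KS,Rud}, rest on the Pl\"unnecke--Ruzsa inequalities.

Recently Lewko~\cite{Lew} and, independently, Miao and Xie~\cite{MX}
proved a Szemer\'edi--Trotter theorem in positive characteristic; see
also Yu's account~\cite{Yu} and the two-page proof~\cite{Two}.
Together with the argument of Elekes~\cite{El}, it gives the following
bound up to the constant \cite[Theorem~1.6 and its proof]{MX}. Our
purpose is to prove this bound directly.

\begin{theorem}\label{thm:main}
For every non-empty $A\subset\mathbb{F}_p$,
$$
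|A+A|\,|AA|\ge \tfrac15\min\{|A|^{5/2},\,p|A|\}.
$$
\end{theorem}

A comparison of exponents then yields the main theorem of~\cite{Gar}.

\begin{theorem}[Garaev]\label{thm:garaev}
If $|A|>1$, then
$$
\max\{|A+A|,|AA|\}\gg
\min\left\{
\frac{|A|^{15/14}\max\{1,\,|A|^{1/7}p^{-1/14}\}}{(\log|A|)^{2/7}},\
\frac{|A|^{11/12}p^{1/12}}{(\log|A|)^{1/3}}\right\}.
$$
For $1<|A|<p^{7/13}(\log p)^{-4/13}$, the left side is
$\gg|A|^{15/14}(\log|A|)^{-2/7}$.
\end{theorem}

The proof of Theorem~\ref{thm:main} starts as in Miao and
Xie~\cite{MX}, with a polynomial in a point $(x,y)$ and a slope $z$
that is forced to vanish on Elekes's lines $y=a(x-b)$, $a,b\in A$. The
longer part of the arguments in~\cite{Lew,MX} comes after the
construction of such a polynomial: one passes to its squarefree part,
proves a B\'ezout-type bound, and treats exceptional factors
separately. Our contribution is to observe that all of this can be
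dropped here. Elekes's lines fall into large parallel classes, and
each class gives a root of multiplicity $|A|$ in a leading coefficient
of the polynomial. One Wronskian shows that there cannot be so many
such roots. Taking a leading coefficient in this way is the device of
Dvir~\cite{Dvir}.

Since we use the parallel classes, we never have to discard poor points
or lines, or to argue by induction. For the same reason, the argument
does not give the general incidence theorem, as~\cite{Two} does. That
note also uses an interpolating polynomial and multiplicities along a
line; we were unable to consult its full text, so some overlap of
technique is possible. For small sets, exponents above $5/4$ are
obtained in~\cite{Lew} by longer arguments.

All polynomials below are formal and have coefficients in
$\mathbb{F}_p$. Implied constants in Theorem~\ref{thm:garaev} and its
proof are absolute.

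\section{Lemmas}

The first lemma is the parameter count of Miao and Xie~\cite{MX} (see
\cite[Section~3]{Yu}). A related interpolation, with derivatives as
extra variables, appears in~\cite{BCPZZ}.

\begin{lemma}\label{lem:interp}
Let $E\subset\mathbb{F}_p^2$, and let $d,s$ be positive integers with
$d^2\ge 3s|E|$. There is a non-zero polynomial $F(x,y,z)$, of total
degree less than $d$ in $x,y$ and of degree less than $s$ in $z$, such
that
\begin{equation}\label{eq:contact}
t^s\mid F(u+t,\,v+zt,\,z)\quad\text{in }\mathbb{F}_p[t,z]
\quad\text{for all }(u,v)\in E.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $t^j$ in $F(u+t,v+zt,z)$ is a polynomial in $z$ of
degree less than $s+j$. So \eqref{eq:contact} amounts to at most
$$
|E|\sum_{j=0}^{s-1}(s+j)\le\tfrac32s^2|E|\le\tfrac12sd^2
$$
homogeneous linear equations in the $\frac12sd(d+1)$ coefficients of
$F$.
\end{proof}

The second lemma is the classical count of the zeros of a Wronskian,
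as used for instance by Guruswami and Kopparty~\cite{GK}. It is the
only place where the primality of the order of the field matters.

\begin{lemma}\label{lem:wronski}
Let $d,s,n$ be positive integers with $d\le p$ and $s\le n$, and let
$G(y,z)\ne0$ have degree less than $d$ in $y$ and less than $s$ in
$z$. If $(y-a)^n\mid G(y,a)$ for all $a$ in a set
$B\subset\mathbb{F}_p$, then
$$
(|B|-s+1)(n-s+1)<sd.
$$
\end{lemma}

\begin{proof}
The coefficients of the powers of $z$ in $G$ span a subspace of
$\mathbb{F}_p[y]$ of dimension $k$, where $1\le k\le s$. Choose a
basis $g_1,\ldots,g_k$ of monic polynomials with degrees
$d_1<\dots<d_k<d$, and put
$$
W(y)=\det\bigl(\theta^{\,i-1}g_j\bigr)_{i,j=1}^{k},
\qquad\text{where }\theta g=yg'.
$$
Then $\deg W\le d_1+\dots+d_k<sd$. The coefficient of
$y^{d_1+\dots+d_k}$ in $W$ is the Vandermonde determinant
$\prod_{i<j}(d_j-d_i)$, so $W\ne0$ because $d\le p$.

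The polynomial $G(y,a)$ is zero for at most $s-1$ values of $a$. For
any other $a\in B$, it is a non-trivial linear combination of the
$g_j$, so putting it in place of a suitable $g_j$ multiplies $W$ by a
non-zero constant. The new column is divisible by $(y-a)^{n-s+1}$,
since $\theta$ lowers the multiplicity of a root by at most one. Thus
$W$ has at least $|B|-s+1$ roots of multiplicity at least $n-s+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Put
$$
n=|A|,\qquad E=(A+A)\times AA,\qquad s=\lceil 3|E|/n^2\rceil.
$$
As $|E|\ge n^2$, we have $s+1\le5|E|/n^2$. Hence the theorem holds if
$ns>p$ or $s+1>\sqrt n$. Suppose instead that
\begin{equation}\label{eq:suppose}
ns\le p\qquad\text{and}\qquad s\le\sqrt n-1.
\end{equation}
Let $d=ns$. Then $d^2\ge3s|E|$, and Lemma~\ref{lem:interp} provides a
polynomial $F$.

Fix $a,b\in A$. For each $c\in A$, apply \eqref{eq:contact} with
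$(u,v)=(b+c,ac)$ and $z=a$. It shows that $F(x,a(x-b),a)$ has a root
of multiplicity at least $s$ at $x=b+c$. This polynomial has degree
less than $ns$, so it is zero.

Now let $a\in A\setminus\{0\}$. As a polynomial in $y$ over
$\mathbb{F}_p[x]$, $F(x,y,a)$ has the $n$ distinct roots $a(x-b)$,
$b\in A$, so it is divisible by $\prod_{b\in A}(y-ax+ab)$. Replacing
$y$ by $xy$, we obtain
\begin{equation}\label{eq:divides}
\prod_{b\in A}\bigl((y-a)x+ab\bigr)\ \Big|\ F(x,xy,a).
\end{equation}
Let $G(y,z)\ne0$ be the coefficient of the highest power of $x$ in the
non-zero polynomial $F(x,xy,z)$. Its degree is less than $d$ in $y$
and less than $s$ in $z$. Either $G(y,a)=0$, or $G(y,a)$ is the
leading coefficient in $x$ of the right side of~\eqref{eq:divides}.
The left side has leading coefficient $(y-a)^n$, so in both cases
$$
(y-a)^n\mid G(y,a).
$$
Lemma~\ref{lem:wronski} with $B=A\setminus\{0\}$ now gives
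$(n-s)^2<sd=ns^2$, that is, $n<s(\sqrt n+1)$. This
contradicts~\eqref{eq:suppose}. \qed

\section{Proof of Theorem~\ref{thm:garaev}}

Write $n=|A|$. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:max}
\max\{|A+A|,|AA|\}\gg\min\{n^{5/4},\,(pn)^{1/2}\}.
\end{equation}
Since $n\le p$, we have
$$
n^{15/14}\max\{1,\,n^{1/7}p^{-1/14}\}\le n^{8/7}\le n^{5/4},
\qquad n^{11/12}p^{1/12}\le(pn)^{1/2}.
$$
As $\log n\ge\log2$, the first assertion follows. In the range of the
second assertion $n\ll p^{2/3}$, so the right side of~\eqref{eq:max}
is $\gg n^{5/4}$, which is more than is required. \qed

\end{document}
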